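\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\X}{\mathrm X}
\newcommand{\V}{\mathrm V}
\newcommand{\xx}{\mathbf x}
\newcommand{\ox}{\overline{\mathbf x}}
\newcommand{\vv}{\mathbf v}
\newcommand{\ov}{\overline{\mathbf v}}
\newcommand{\ww}{\mathbf w}
\newcommand{\sd}{\mathbf s}
\newcommand{\seeds}{\mathbf\Sigma}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\Cpx}{Cpx}
\DeclareMathOperator{\cell}{cell}
\DeclareMathOperator{\evo}{evo}
\DeclareMathOperator{\Evo}{Evo}
\DeclareMathOperator{\supp}{supp}

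\title[$\X$-foliations for all cluster algebras]
{$\X$-evolution foliations for all cluster algebras:\\
acyclicity, compactness and semi-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Qiu and Tang proved that $\X$-foliations on a cluster complex are acyclic when a green-to-red sequence exists. We remove this hypothesis, so their acyclicity conjecture holds for every skew-symmetrizable cluster algebra. We then study where the leaves end. An $\X$-foliation is compact if and only if the $g$-vectors of the variables supporting $\X$ stay bounded as the initial cluster varies. For a connected exchange matrix and a generic point $\X$, the foliation is semi-compact if and only if the type is finite, affine or of rank two. In these types every $\X$-foliation is semi-compact, and in infinite mutation type none is.
\end{abstract}

\maketitle

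\section{Introduction}

\subsection{Green mutation and $\X$-foliations}

An initial cluster orients the exchange graph of a cluster pattern $\seeds$ by Keller's green mutation \cite{Ke}. Qiu and Tang refined this orientation to a flow on the cluster complex $\Cpx(\seeds)$, first for $2$-Calabi--Yau categories \cite{QT1} and then for cluster algebras \cite{QT2}. The flow depends on a point $\X\in\Cpx(\seeds)$. Its trajectories are the leaves of the \emph{$\X$-foliation}, and its singularities are $\X$ and the Donaldson--Thomas transform $\X^\vee$.

The foliation is \emph{acyclic} if no leaf is a circle. It is \emph{compact} if every leaf joins $\X^\vee$ to $\X$, and \emph{semi-compact} if every leaf has at least one end at $\X$ or $\X^\vee$. Conjecture~1.7 of \cite{QT1} says that all $\X$-foliations are acyclic. Conjecture~1.8 predicts compactness for Dynkin quivers and semi-compactness for Euclidean quivers.

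The main theorem of \cite{QT2} proves acyclicity when $\seeds$ has a green-to-red sequence, and compactness in finite type follows. Appendix~A of \cite{QT2} reports that a paper cited there as [HZ] proves both conjectures in the categorical setting. We know that paper only through this report.

\subsection{Main results}

Let $\seeds$ be any skew-symmetrizable cluster pattern.

\smallskip\noindent\textbf{Acyclicity.}
Without a green-to-red sequence, as for the Markov quiver, the downward flow and the point $\X^\vee$ need not exist. The upward flow of \cite{QT2} is always defined. We show that it still gives a foliation, in which a leaf may have an initial point.

\begin{theorem}\label{thm:A}
For every $\seeds$ and every $\X\in\Cpx(\seeds)$, the $\X$-foliation is acyclic. Moreover, no leaf returns to an open cell that it has left.
\end{theorem}

\noindent\textbf{Compactness.}
An \emph{infinite edge} is a pair $E=\{i,j\}$ in a cluster $\sd$ with $|b_{ij}b_{ji}|\ge4$. It \emph{sees} a cluster variable $y$ if the $g$-vector $g^\sd_y$ has a nonzero coordinate at $i$ or at $j$. It sees a point of $\Cpx(\seeds)$ if it sees a variable in the support of that point. A point is \emph{generic} if its support is a cluster.

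\begin{theorem}\label{thm:B}
For every $\seeds$ and every $\X$, the following are equivalent.
\begin{enumerate}
\item[(a)] The $\X$-foliation is compact.
\item[(b)] No infinite edge sees $\X$.
\item[(c)] The vectors $g^\sd_x$ are bounded, where $x$ runs over $\supp\X$ and $\sd$ over all clusters.
\end{enumerate}
For generic $\X$, these conditions hold if and only if $\seeds$ is of finite type.
\end{theorem}

\noindent\textbf{Semi-compactness.}
We say that $\seeds$ is of \emph{linear type} if at most one connected component of its exchange matrix is of infinite type, and that component is of affine type or of rank two. In the connected case these are the patterns of at most linear growth \cite{FSTT}.

\begin{theorem}\label{thm:C}\
\begin{enumerate}
\item If $\seeds$ is of linear type, then every $\X$-foliation is semi-compact.
\item If the $\X$-foliation is semi-compact for one generic $\X$, then $\seeds$ is of linear type.
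\item If $\supp\X$ meets a component of infinite mutation type, then the $\X$-foliation is not semi-compact.
\end{enumerate}
\end{theorem}

Part (1) extends the Euclidean case to all skew-symmetrizable affine types, and part (2) is its converse. For connected $\seeds$, the results are summarized below. The regular variables are those contained in infinitely many clusters; see Corollary~\ref{cor:affine}.

\begin{center}\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{llll}
\hline
Type & Acyclic & Compact & Semi-compact\\
\hline
finite & all $\X$ & all $\X$ & all $\X$\\
infinite, of rank two & all $\X$ & no $\X$ & all $\X$\\
affine, of rank $\ge3$ & all $\X$ & $\X$ with regular support & all $\X$\\
other mutation-finite & all $\X$ & $\X$ as in Theorem~\ref{thm:B} & no generic $\X$\\
mutation-infinite & all $\X$ & no $\X$ & no $\X$\\
\hline
\end{tabular}
\end{center}

One case remains open. In the fourth row, for non-generic $\X$, we do not decide which non-compact foliations are semi-compact.

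\subsection{Methods and related work}

Like \cite{QT2}, we prove acyclicity with Cao's dominant sets \cite{Cao}. There, the strict decrease of these sets is detected by a Donaldson--Thomas transform. We detect it by one exchange relation, and this removes the hypothesis.

The obstruction to compactness and semi-compactness is an integer that measures how far a cluster is twisted along an infinite edge. It is modelled on the annular projections of Masur and Minsky \cite{MM}. Far from zero, it can change in only one direction along a leaf. This is an asymptotic relative of the theorem of Br\"ustle, Hermes, Igusa and Todorov \cite{BHIT} that a maximal green sequence never mutates at the wrong end of an infinite edge.

The implication (b)$\Rightarrow$(c) of Theorem~\ref{thm:B} rests on the annulus criterion of Felikson and Tumarkin \cite{FT}. The last step of Theorem~\ref{thm:C}(2) uses the affine diagrams of Greenberg and Kaufman \cite{GK}.

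\subsection{Organization of the paper}

Section~\ref{sec:pre} collects known facts. Section~\ref{sec:fol} constructs the foliation, and Section~\ref{sec:acy} proves Theorem~\ref{thm:A}. Section~\ref{sec:twist} develops the twisting obstruction. Sections~\ref{sec:cpt} and~\ref{sec:semi} prove Theorems~\ref{thm:B} and~\ref{thm:C}.

\section{Preliminaries on cluster algebras}\label{sec:pre}

\subsection{Seeds and diagrams}

Let $n$ be the rank of $\seeds$. Nothing below depends on coefficients, so we take them to be trivial. A seed is determined by its cluster $\sd$ \cite{CL}. We index its exchange matrix $(b_{uv})$ and its skew-symmetrizer $D=\operatorname{diag}(d_u)$ by the variables of $\sd$. Put $[a]_+=\max(a,0)$.

The \emph{diagram} of $\sd$ has an arrow $u\to v$ of weight $|b_{uv}b_{vu}|$ whenever $b_{uv}>0$. The signed square roots of the weights form a skew-symmetric matrix that obeys the usual mutation rule. An edge is \emph{simple} if its weight is $1$, and \emph{wild} if its weight exceeds $4$. The pattern is the product of the patterns of the connected components of its diagram. A component is of \emph{affine type} if it has an acyclic seed with an affine Cartan counterpart.

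By \cite{FZ2}, $\seeds$ is of finite type if and only if no cluster has an infinite edge. In a diagram of finite type, full subdiagrams are of finite type, chordless cycles are oriented, and full subtrees are Dynkin diagrams.

The clusters containing a given partial cluster $\ww$ are connected by mutations outside $\ww$ \cite{CL}. A variable $y$ has \emph{infinite link} if infinitely many clusters contain it. Equivalently, deleting $y$ from the diagram of a cluster containing it leaves a diagram of infinite type.

A bijection between two clusters that preserves the exchange matrices extends uniquely to an \emph{automorphism} of $\seeds$, that is, a permutation of the cluster variables commuting with mutations.

\subsection{$C$-matrices, $G$-matrices and $g$-fans}

Fix an initial cluster $\sd$, and let $(e_a)_{a\in\sd}$ be the standard basis of $\RR^\sd$. For a partial cluster $\vv$, let $\sigma^\sd(\vv)$ be the cone spanned by the vectors $g^\sd_u$, $u\in\vv$. Write $\sigma^\sd(\vv)^\circ$ for its relative interior. We use the following facts.

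\smallskip\noindent
(P1) \cite{GHKK,NZ} For a cluster $\vv$, the matrices $C^\sd_\vv$ and $G^\sd_\vv$ are unimodular. The columns of $C^\sd_\vv$ and the rows of $G^\sd_\vv$ are sign-coherent. The coordinates of $\theta\in\RR^\sd$ in the basis $(g^\sd_u)_{u\in\vv}$ are
\begin{equation}\label{eq:dual}
\lambda_u(\theta)=d_u^{-1}(c^\sd_{u,\vv})^TD\theta .
\end{equation}

\noindent
(P2) \cite{GHKK,NZ} The cones $\sigma^\sd(\vv)$ form a simplicial fan, and distinct partial clusters give cones with disjoint relative interiors. We have $g^{\mu_k\sd}_u=\varphi_k(g^\sd_u)$, where
\begin{equation}\label{eq:phi}
\varphi_k(\theta)_k=-\theta_k,\qquad
\varphi_k(\theta)_a=\theta_a+[b_{ak}]_+[\theta_k]_+-[-b_{ak}]_+[-\theta_k]_+\quad(a\ne k).
\end{equation}
This is the mutation rule for a column of the exchange matrix. The map $\varphi_k$ is linear on each cone of the fan. In finite type the fan is complete.

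\smallskip\noindent
(P3) \cite{CGY} Each partial cluster $\vv$ lies in a unique cluster $\ov$ with $c^\sd_{u,\ov}\ge0$ for all $u\in\ov\smallsetminus\vv$. This is its \emph{Bongartz completion}. A \emph{co-completion} is defined by the opposite inequalities. Co-completions exist for all $\vv$ when $\seeds$ has a green-to-red sequence; see \cite{CGY,Mul} and \cite[\S3.1]{QT2}.

\smallskip\noindent
(P4) \cite[Thm.~4.8 of the arXiv version]{CL} Let $\ww\subset\sd$, and let $\pi\colon\RR^\sd\to\RR^{\sd\smallsetminus\ww}$ be the projection. The cones $\pi\sigma^\sd(\sd')$, for clusters $\sd'\supset\ww$, are the maximal cones of the $g$-fan of the submatrix on $\sd\smallsetminus\ww$. For every cluster $\vv$, exactly one of them contains $\pi\sigma^\sd(\vv)$. We then say that $\vv$ \emph{lies over} $\sd'$, relative to $\ww$. By \eqref{eq:phi}, this means that the rows of $G^{\sd'}_\vv$ indexed by $\sd'\smallsetminus\ww$ are nonnegative.

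\subsection{$F$-polynomials}

The $F$-polynomial $F^\sd_z$ of a cluster monomial $z$ has nonnegative coefficients, constant term $1$, and a monomial divisible by all the others \cite{FZ4,GHKK}. Put
\[
f^\sd_z(\theta)=\max\{h^TD\theta : y^h\text{ occurs in }F^\sd_z\}.
\]
This function is nonnegative, and nondecreasing in each coordinate of $\theta$.

\smallskip\noindent
(P5) \cite[Thm.~4.10]{Cao} For cluster monomials $z$ and $u$, the number
\[
(z\|u)=f^\sd_z(g^\sd_u)+f^\sd_u(g^\sd_z)
\]
does not depend on $\sd$.

\smallskip
We recall two consequences, also from \cite{Cao}. Let $\vv$ be a cluster and $u=\prod_{v\in\vv}v^{\lambda_v}$. Computing $(z\|u)$ in $\sd$ and in $\vv$ gives
\[
f^\sd_z\Big(\sum_v\lambda_vg^\sd_v\Big)+\sum_v\lambda_vf^\sd_v(g^\sd_z)=f^\vv_z(\lambda).
\]
The right side is linear in $\lambda\ge0$, because the top monomial attains the maximum. Hence $f^\sd_z$ is linear on every cone of the fan. If $z\in\vv$, the right side is zero, so $f^\sd_z$ vanishes on $\sigma^\sd(\vv)$.

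\section{$\X$-foliations without green-to-red sequences}\label{sec:fol}

Fix $\X=\sum_{x\in\xx}a_xx\in\Cpx(\seeds)$ with all $a_x>0$, and a cluster $\ox\supset\xx$. When the initial cluster is not displayed, it is $\ox$. Put $e=\sum_{x\in\xx}e_x$.

\subsection{The upward flow}

For a formal sum $r=\sum r_uu$, put $\epsilon(r)=\sum r_u$ and
\[
N_\pm(r)=\Big(\sum[\pm r_u]_+u\Big)\Big/\sum[\pm r_u]_+ ,
\]
with $N_\pm(r)=0$ if the denominator vanishes. The closed simplex of a partial cluster $\vv$ is $\cell(\vv)$, and the open simplex is $\cell(\vv)^\circ$.

\begin{definition}[\cite{QT2}]
Let $\vv$ have Bongartz completion $\ov$, and let $r_x=\sum_{u\in\ov}(c_{u,\ov})_x\,u$ be the $x$-row of $C_{\ov}$. For $\V\in\cell(\vv)^\circ$, set
\[
\evo(\vv)=\sum_{x\in\xx}a_x\big(N_+(r_x)-N_-(r_x)\big),\qquad
\Evo(\V)=\evo(\vv)-\epsilon(\evo(\vv))\V .
\]
Put $\vv^\uparrow=\vv\cup\supp\evo(\vv)$. We call $\vv$ \emph{tangent} if $\vv^\uparrow=\vv$, and a \emph{wall} otherwise.
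\end{definition}

By \eqref{eq:dual},
\begin{equation}\label{eq:expand}
e_x=\sum_{u\in\ov}\frac{d_x}{d_u}(r_x)_u\,g_u .
\end{equation}
For fixed $u$, no two of the numbers $(r_x)_u$ have opposite signs. So \emph{the $u$-coordinate of $\evo(\vv)$ has the sign of $\lambda_u(e)$}, and it vanishes only if all $(r_x)_u$ do. In particular $\evo(\vv)\ne0$, and $\vv$ is tangent exactly when $e$ lies in the span of $\sigma(\vv)$. In that case \eqref{eq:expand} shows that every $\vv'\supset\vv$ is tangent, with $\evo(\vv')=\evo(\vv)$.

\begin{lemma}\label{lem:up}
Let $\theta\in\sigma(\vv)^\circ$.
\begin{enumerate}
\item For small $t>0$ we have $\theta+te\in\sigma(\vv^\uparrow)^\circ$. The partial cluster $\vv^\uparrow$ is tangent, and $\evo(\vv^\uparrow)=\evo(\vv)$.
\item The vector $\evo(\vv)$ does not depend on the choice of $\ox$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $u\in\ov\smallsetminus\vv$ we have $\lambda_u(e)\ge0$, with strict inequality exactly when $u\in\vv^\uparrow$. This gives the first claim. The expansions \eqref{eq:expand} only involve $\vv^\uparrow$, which gives the rest of (1).

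For small $t>0$, the point $\theta+te_x$ lies in $\sigma(\ov)$, and its coordinates in the fan determine $r_x$. If $k\in\ox\smallsetminus\xx$, then $\varphi_k(\theta+te_x)=\varphi_k(\theta)+te_x$. Since $\varphi_k$ preserves coordinates in the fan, $r_x$ is unchanged when $\ox$ is mutated at $k$. Such mutations connect all clusters containing $\xx$.
\end{proof}

Let $\ww$ be a wall and $\theta\in\sigma(\ww)^\circ$. We write $\ww^\downarrow=\vv$ if $\theta-te\in\sigma(\vv)^\circ$ for all small $t>0$. Equivalently, $\vv\supsetneq\ww$ is tangent and $\lambda_u(e)<0$ for all $u\in\vv\smallsetminus\ww$. By (P2) there is at most one such $\vv$. It exists if $\ww$ has a co-completion, and in particular if $|\ww|=n-1$.

Suppose that there are compatible variables $x^\vee$, $x\in\xx$, with $g_{x^\vee}=-e_x$. Then we put $\X^\vee=\sum a_xx^\vee$. Otherwise we say that $\X^\vee$ does not exist.

\begin{lemma}\label{lem:sing}
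We have $\Evo(\V)=0$ if and only if $\V=\X$ or $\V=\X^\vee$.
\end{lemma}

\begin{proof}
By \eqref{eq:expand}, $\evo$ takes the values $\X$ and $-\X^\vee$ on the supports of these two points. So both are zeros of $\Evo$.

Conversely, suppose $\evo(\vv)$ is a multiple of $\V$. Then its nonzero coordinates have a common sign $\eta$, so $\eta e_x\in\sigma(\ov)$ for all $x\in\xx$. The rows of $G_{\ov}$ are sign-coherent, so each $g_u$ occurring in the expansion of $\eta e_x$ is a multiple of $e_x$. By unimodularity, $\eta e_x=g_u$ for some $u\in\ov$. Thus $\evo(\vv)$ equals $\X$ or $-\X^\vee$, and $\V$ equals $\X$ or $\X^\vee$.
\end{proof}

\subsection{Leaves and cell-crossing}

Let $\vv$ be tangent and $A=\evo(\vv)$. On $\cell(\vv)^\circ$ the flow is the affine field $Z(\V)=A-\epsilon(A)\V$. Its maximal nonconstant integral curves are open straight segments, called \emph{local leaves}. The field points from the \emph{lower} endpoint of a local leaf to its \emph{upper} endpoint.

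\begin{proposition}\label{prop:glue}\
\begin{enumerate}
\item The upper endpoint of a local leaf in $\cell(\vv)^\circ$ is either $\X$ or a point of $\cell(\ww)^\circ$ for a wall with $\ww^\downarrow=\vv$. Its lower endpoint is either $\X^\vee$ or a point of $\cell(\ww)^\circ$ for a wall with $\ww^\uparrow=\vv$.
\item Let $\ww$ be a wall. Each point of $\cell(\ww)^\circ$ is the lower endpoint of exactly one local leaf. It is the upper endpoint of exactly one local leaf if $\ww^\downarrow$ exists, and of none otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\V_0$ be an endpoint, with support $\ww\subset\vv$. If $Z(\V_0)=0$, then $\supp A=\ww$. So $\ww$ is tangent, $\evo(\ww)=A$, and $\V_0$ is $\X$ or $\X^\vee$. The field is then $\X-\V$ or $\V-\X^\vee$. Hence $\X$ can only be an upper endpoint, and $\X^\vee$ only a lower one.

If $Z(\V_0)\ne0$, then $\ww\ne\vv$, and $Z(\V_0)$ is directed along the segment. For $u\in\vv\smallsetminus\ww$, its $u$-coordinate is $A_u$, which has the sign of $\lambda_u(e)$. These coordinates are all positive at a lower endpoint and all negative at an upper endpoint. This proves (1).

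Conversely, let $\V_0\in\cell(\ww)^\circ$ for a wall $\ww$. The affine field of $\ww^\uparrow$ at $\V_0$ points into $\cell(\ww^\uparrow)^\circ$. If $\ww^\downarrow$ exists, the negative of its field points into $\cell(\ww^\downarrow)^\circ$. Each field has one integral curve through $\V_0$. By (1), no other cell contributes.
\end{proof}

Gluing local leaves at the points of walls partitions $\Cpx(\seeds)\smallsetminus\{\X,\X^\vee\}$ into oriented one-manifolds, possibly with boundary. These are the \emph{leaves of the $\X$-foliation}. Going upward, a leaf passes through a sequence of open cells
\begin{equation}\label{eq:itin}
\dots,\ \vv_m,\ \ww_m,\ \vv_{m+1},\ \dots,\qquad
\vv_m=\ww_m^\downarrow,\quad \vv_{m+1}=\ww_m^\uparrow .
\end{equation}
If the leaf is not a circle, its upper end is either $\X$ or \emph{infinite}, meaning that the sequence continues forever. Its lower end is $\X^\vee$, or infinite, or an \emph{initial point} in a wall $\ww$ for which $\ww^\downarrow$ does not exist.

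\begin{remark}\label{rem:same}
If $\seeds$ has a green-to-red sequence, there are no initial points, by (P3). Then $\ww^\uparrow$ and $\ww^\downarrow$ are the upward and downward $\X$-supports of \cite{QT2}, and our foliation is the one defined there.
\end{remark}

\section{Acyclicity via dominant sets}\label{sec:acy}

Following \cite{Cao}, let $\T(\vv)$ be the set of cluster variables $z$ such that $f_z$ vanishes on $\sigma(\vv)$. Since $f_z$ is linear and nonnegative on this cone, it suffices to test one point of $\sigma(\vv)^\circ$. We have $\vv\subset\T(\vv)$, and $\T(\vv)\subset\T(\ww)$ whenever $\ww\subset\vv$.

\begin{proposition}\label{prop:dom}
For every wall $\ww$ we have $\T(\ww^\uparrow)\subsetneq\T(\ww)$. If $\ww^\downarrow$ exists, then $\T(\ww^\downarrow)=\T(\ww)$.
\end{proposition}

\begin{proof}
Let $\theta\in\sigma(\ww)^\circ$. If $f_z(\theta)=0$, then $f_z(\theta-te)=0$ for $t>0$, because $f_z$ is nonnegative and nondecreasing. Hence $\T(\ww)\subset\T(\ww^\downarrow)$. The opposite inclusion holds because $\ww\subset\ww^\downarrow$.

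Let $\overline\ww$ be the Bongartz completion of $\ww$, and choose $u\in\ww^\uparrow\smallsetminus\ww$. Then $c=c_{u,\overline\ww}\ge0$. Let $u'$ be the variable that replaces $u$ when $\overline\ww$ is mutated at $u$. The exchange relation for $F$-polynomials \cite{FZ4} reads
\[
F_uF_{u'}=y^{c}\prod_{v\in\overline\ww}F_v^{[b_{vu}]_+}+\prod_{v\in\overline\ww}F_v^{[-b_{vu}]_+}.
\]
All coefficients are nonnegative, so the relation can be tropicalized. For $v\in\overline\ww$, the function $f_v$ vanishes on $\sigma(\overline\ww)$. On this cone we therefore get
\[
f_{u'}(\theta)=\max(c^TD\theta,0)=d_u\lambda_u(\theta).
\]
This vanishes on $\sigma(\ww)$ but not on $\sigma(\ww^\uparrow)$. So $u'\in\T(\ww)\smallsetminus\T(\ww^\uparrow)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Along \eqref{eq:itin} we have $\T(\vv_m)=\T(\ww_m)\supsetneq\T(\vv_{m+1})$. So no tangent cell and no wall occurs twice. A circular leaf cannot be a single local leaf, so it would repeat a wall.
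\end{proof}

\section{Twisting along infinite edges}\label{sec:twist}

\subsection{The position of a cluster}

Let $E=\{i,j\}$ be an infinite edge of a cluster $\sd$, with $i\to j$. The clusters containing $\sd\smallsetminus E$ form a line
\[
\sd_m=(\sd\smallsetminus E)\cup\{u_m,u_{m+1}\},\qquad m\in\ZZ .
\]
Let $\pi\colon\RR^\sd\to\RR^E$ be the projection. The rays $\rho_m=\RR_{\ge0}\,\pi(g^\sd_{u_m})$ are those of an infinite $g$-fan of rank two. They are distinct and go around the origin in order. Apart from the four coordinate rays, they lie in the open quadrant
\[
Q=\{\theta_i<0<\theta_j\},
\]
where they form two tails, $m\gg0$ and $m\ll0$. We number them clockwise, with $\theta_i$ drawn horizontally. Then a nonzero nonnegative vector crosses each ray $\rho_m$ in $Q$ in the direction of increasing $m$.

\begin{definition}
The \emph{position} $p_E(\vv)$ of a cluster $\vv$ is the integer $m$ such that $\vv$ lies over $\sd_m$, relative to $\sd\smallsetminus E$.
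\end{definition}

If $E$ sees $y$, then $\pi(g^\sd_y)$ lies in at most two maximal cones. So $p_E$ takes at most two values on the clusters containing $y$. For $y=u_m$ these values are $m-1$ and $m$.

The following rank-two computation is closely related to the annulus property of \cite{FT}.

\begin{lemma}\label{lem:rank2}\
\begin{enumerate}
\item For each $k\in\sd\smallsetminus E$, one of the following holds.
\begin{enumerate}
\item[(i)] In no $\sd_m$ is $k$ adjacent to $u_m$ or $u_{m+1}$.
\item[(ii)] The edge $E$ has weight $4$. In every $\sd_m$ the vertices $k,u_m,u_{m+1}$ form an oriented triangle, whose two edges at $k$ have the same weight, independent of $m$.
\item[(iii)] The weights of both edges from $k$ to $u_m,u_{m+1}$ in $\sd_m$ tend to infinity as $m\to\pm\infty$.
\end{enumerate}
\item If $E$ does not see $y$, then $g^{\sd_m}_y$ is independent of $m$. If $E$ sees $y$, then the coordinates of $g^{\sd_m}_y$ at $u_m$ and $u_{m+1}$ both tend to infinity in absolute value as $m\to\pm\infty$.
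\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be the $k$-th column of the exchange matrix, or the $g$-vector of $y$. Both mutate by \eqref{eq:phi}. Let $\beta\ge2$ be the square root of the weight of $E$, and write the edge in $\sd_m$ as $i_m\to j_m$. The statement is symmetric in $m$, so we may assume that $\sd_{m+1}=\mu_{i_m}\sd_m$. Put
\[
P_m=-\sqrt{d_{i_m}}\,\theta_{i_m},
\]
computed in $\sd_m$. Formula \eqref{eq:phi} gives $\sqrt{d_{j_m}}\,\theta_{j_m}=P_{m-1}$ and
\[
P_{m+1}+P_{m-1}=\beta[P_m]_+ .
\]
The right side is at least $2P_m$ and at least $0$. So the sequence $(P_m)$ is convex, and it does not tend to $-\infty$ at either end. Its values lie in the discrete set $\sqrt{d_i}\,\ZZ\cup\sqrt{d_j}\,\ZZ$. Hence at each end it either tends to $+\infty$ or is eventually constant.

In the latter case the recurrence makes the whole sequence constant. The constant is $0$, or else it is positive and $\beta=2$. This proves (1).

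For a $g$-vector, (P4) gives an $m$ with $\theta_{i_m}\ge0$. This excludes a positive constant. If the constant is $0$, then \eqref{eq:phi} leaves $\theta$ unchanged. This proves (2).
\end{proof}

\begin{lemma}\label{lem:wild}
Let $y,y'$ be variables of a component $K$ of infinite mutation type. Then some wild edge of $K$ sees both.
\end{lemma}

\begin{proof}
Some cluster $\sd$ has a wild edge $E$ in $K$, since otherwise the matrix entries would be bounded. We show that there is a wild edge that sees $y$, and that also sees $y'$ if $E$ does. Applying this twice proves the lemma.

We use induction on the distance $r$ from $E$ to the support of $g^\sd_y$ in the diagram. If $r=0$, take $E$. Otherwise let $k_0\in E,\ k_1,\dots,k_r$ be a shortest path, and pass to $\sd_m$ with $m\gg0$. The vector $g^\sd_y$ does not change. Neither do the edges $k_tk_{t+1}$ for $t\ge1$, since $k_{t+1}$ is not adjacent to $E$. By Lemma~\ref{lem:rank2}, the edge $\{u_m,k_1\}$ is wild, and it sees $y'$ if $E$ does. Its distance to the support of $g^{\sd_m}_y$ is less than $r$.
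\end{proof}

\subsection{The position along a leaf}

Call a leaf \emph{simple} if its tangent cells are clusters and its walls have $n-1$ elements. Such a leaf follows a path in the exchange graph.

\begin{lemma}\label{lem:simple}
If $n\ge2$, then every open top-dimensional cell meets a simple leaf.
\end{lemma}

\begin{proof}
Let $\vv_0$ be a cluster and $\V\in\cell(\vv_0)^\circ\smallsetminus\{\X,\X^\vee\}$. Suppose the leaf of $\V$ is not simple. Then, in one direction, it passes through successive adjacent clusters $\vv_0,\dots,\vv_r$ and meets a wall $\ww\subset\vv_r$ with $|\ww|\le n-2$.

Put $A_t=\evo(\vv_t)$, and let $H_t=\RR(\vv_{t-1}\cap\vv_t)$ be the space of formal sums on the wall between $\vv_{t-1}$ and $\vv_t$. Define subspaces $S_t\subset\RR\vv_t$ by
\[
S_r=\RR\ww+\RR A_r,\qquad S_{t-1}=(S_t\cap H_t)+\RR A_{t-1}.
\]
Since $A_t\in S_t\smallsetminus H_t$, each $S_t$ has dimension at most $n-1$. A local leaf in $\cell(\vv_t)$ lies in the span of $A_t$ and any wall point in its closure. Hence $\V\in S_0$. There are only countably many such subspaces $S_0$, and they do not cover the open cell.
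\end{proof}

\begin{proposition}\label{prop:oneway}
For each infinite edge $E$ there is an integer $N$ with the following property. If a simple leaf passes upward from a cluster $\vv$ to the next cluster $\vv'$, and $p_E(\vv')<p_E(\vv)$, then both positions have absolute value less than $N$.
\end{proposition}

\begin{proof}
Suppose that $p_E(\vv)\ne p_E(\vv')$. The common facet of $\sigma^\sd(\vv)$ and $\sigma^\sd(\vv')$ has a nonzero projection, which lies in two different maximal cones. So this projection is a ray $\rho_m$, the two positions are $m-1$ and $m$, and the facet spans $\pi^{-1}(\RR\rho_m)$.

Let $u$ be the variable in $\vv'\smallsetminus\vv$, and put $c=c^\sd_{u,\vv'}$. By \eqref{eq:dual}, $Dc$ is normal to the facet. The vector $c$ is primitive, so it is determined by $m$ up to sign. The rays in $Q$ span distinct lines. Hence $\|c\|\to\infty$ as $|m|\to\infty$.

Now mutate the initial cluster at $k$. On the cone of $\vv'$, the map $\varphi_k$ is one of two invertible linear maps, and both fix $e_a$ for all $a\ne k$. By \eqref{eq:dual}, only the $k$-th entry of the $c$-vector changes. So its sign is preserved unless it equals $\pm e_k$. Its norm changes by a factor bounded above and below independently of $\vv'$.

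Apply this along a fixed mutation path from $\sd$ to $\ox$. If $|m|$ is large enough, the $c$-vector never becomes $\pm e_k$ on the way. So $c$ has the same sign as $c^{\ox}_{u,\vv'}$. The latter is positive, because $\vv'=(\vv\cap\vv')^\uparrow$.

Thus $(1,\dots,1)\in\RR^\sd$ points from the facet to the side of $\vv'$. For large $|m|$ the ray $\rho_m$ lies in $Q$, so this is the side of larger position.
\end{proof}

\begin{corollary}\label{cor:trap}
Let $E$ be an infinite edge.
\begin{enumerate}
\item If $E$ sees $\X$ and $p_E(\vv)\gg0$, then no simple leaf through $\cell(\vv)^\circ$ ends at $\X$.
\item If $E$ sees $\X^\vee$ and $p_E(\vv)\ll0$, then no simple leaf through $\cell(\vv)^\circ$ starts at $\X^\vee$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $p_E(\vv)\ge N$, the position never decreases along the leaf above $\vv$. The last cluster of a leaf that ends at $\X$ contains $\xx$, and $p_E$ is bounded on such clusters. This proves (1). Following the leaf backward proves (2).
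\end{proof}

\section{Compactness}\label{sec:cpt}

We need the annulus criterion \cite[\S10]{FT} only in the following case. Consider a connected skew-symmetrizable matrix of finite mutation type and rank at least three, extended by one integer coefficient vector. Suppose that, in every seed, this vector vanishes at both ends of every edge of weight $4$. Then the extended matrix is of finite mutation type. Mutation commutes with transposition, so the criterion applies to $g$-vectors by \eqref{eq:phi}.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Lemma~\ref{lem:simple} and Corollary~\ref{cor:trap}(1) give (a)$\Rightarrow$(b). Lemma~\ref{lem:rank2}(2) gives (c)$\Rightarrow$(b).

Assume (b), and let $K$ be the component of some $x\in\xx$. By Lemma~\ref{lem:wild}, $K$ is of finite mutation type. It is not an infinite component of rank two, since its edge would see $x$. So either $K$ is of finite type, or the annulus criterion applies. In both cases the vectors $g^\sd_x$ are bounded, and (c) holds.

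It remains to deduce (a) from (b) and (c). Let $L$ be a leaf. Choose a cluster containing one of the cells of $L$. By Lemma~\ref{lem:up}(2), we may take $\ox$ to be the cluster over which it lies, relative to $\xx$. The clusters over $\ox$ are those whose cones lie in
\[
R=\{\theta\in\RR^{\ox}:\theta_a\ge0\text{ for all }a\in\ox\smallsetminus\xx\}.
\]

We claim that there are finitely many of them. On a component disjoint from $\xx$, such a cluster $\vv$ agrees with $\ox$. The other components are of finite mutation type. So, by (c), the exchange matrix of $\vv$ and the vectors $(g^\vv_x)_{x\in\xx}$ together take finitely many values, up to relabelling.

Suppose two clusters $\vv,\vv'$ over $\ox$ give the same value. Then there is an automorphism $\gamma$ with $\gamma\vv=\vv'$ and $g^{\vv'}_{\gamma x}=g^{\vv'}_x$ for all $x\in\xx$. Thus $\gamma$ fixes each $x\in\xx$, and $\vv'$ lies over $\gamma\ox$. By (P4), $\gamma\ox=\ox$. At most $n!$ automorphisms preserve $\ox$, which proves the claim.

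By row sign-coherence, a maximal cone either lies in $R$ or misses its interior. So if a facet of a maximal cone in $R$ meets the interior of $R$, the cone on its other side also lies in $R$. The maximal cones in $R$ are finite in number, so they cover $R$.

The set $R$ is invariant under translation by $\RR e$. Hence, for every wall $\ww$ with $\sigma(\ww)\subset R$, the cell $\ww^\downarrow$ exists, and the cones of $\ww^\uparrow$ and $\ww^\downarrow$ lie in $R$. Therefore $L$ has no initial point and meets finitely many cells. It meets each of them once, by Theorem~\ref{thm:A}. So its ends are $\X^\vee$ and $\X$.

Finally, $G$-matrices are invertible, so every infinite edge sees every generic point. For generic $\X$, condition (b) therefore says that there are no infinite edges, that is, $\seeds$ is of finite type.
\end{proof}

\section{Semi-compactness}\label{sec:semi}

\subsection{Linear type}

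\begin{proof}[Proof of Theorem~\ref{thm:C}(1)]
In finite type, apply Theorem~\ref{thm:B}. Otherwise let $K$ be the component of infinite type. The pattern has an acyclic seed, and hence a green-to-red sequence. By Remark~\ref{rem:same}, it suffices to exclude a leaf whose sequence \eqref{eq:itin} is infinite in both directions. By Theorem~\ref{thm:A}, each half of such a leaf would involve infinitely many variables of $K$.

\smallskip\noindent\emph{Rank two.}
Take $\sd=\ox$, and let $E$ be the edge of $K$ in this cluster. Each cell of the leaf projects onto a cone of the rank-two fan, and only finitely many cells project onto the same cone.

The signs of $\theta_i$ and $\theta_j$ are constant on each $\sigma(\vv)^\circ$. They are nondecreasing along the leaf, since the cones of consecutive cells are joined by segments in the direction $e\ge0$. Both halves of the leaf contain cells whose open cones project into $Q$. Hence all its cells have this property.

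Consecutive cells are incident, so their projections stay in one of the two tails. There they move weakly clockwise. A tail is infinite in only one direction, so the projection is eventually constant along one half of the leaf. This is a contradiction.

\smallskip\noindent\emph{Affine type.}
We use the categorification by valued quivers \cite[Thm.~2, Cor.~3, Thm.~4]{RS}, together with \cite{DR}. With respect to an acyclic seed of $K$ with affine Cartan counterpart, the non-initial variables $u$ correspond to the rigid indecomposable representations. Their dimension vectors $\alpha_u$ are distinct positive real roots. The top monomial of $F_u$ is $y^{\alpha_u}$, and the $g$-vector of $u$ is a fixed linear function of $\alpha_u$.

All but finitely many of these representations are preprojective or preinjective. So all but finitely many variables of $K$ belong to seeds obtained by sink and source mutations. These seeds are acyclic, with the same Cartan counterpart.

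Choose such a variable $z$ in a tangent cell of the leaf, say $z\in\vv_0$. Define $\alpha_u$ using such an acyclic seed containing $z$. Computing (P5) in this seed gives $(z\|u)=d_z(\alpha_u)_z$.

The real roots lie within bounded distance of $\RR\delta$, where the null root $\delta$ has positive entries. Let $t_u$ be the height of $\alpha_u$ divided by the height of $\delta$. Along any sequence of distinct variables of $K$, we have $\alpha_u/t_u\to\delta$. The maps $\varphi_k$ are continuous and positively homogeneous. So there is a single vector $\gamma\in\RR^{\ox}$ such that, along any such sequence,
\[
g_u/t_u\to\gamma,\qquad (z\|u)/t_u\to d_z\delta_z>0 .
\]

If $u\in\vv_m$ with $m\le0$, then $z\in\T(\vv_0)\subset\T(\vv_m)$, so $f_z(g_u)=0$. Passing to the limit along the lower half gives $f_z(\gamma)=0$.

If $u\in\vv_m$ with $m\ge0$, then $u\in\T(\vv_m)\subset\T(\vv_0)$. So $f_u(g_z)=0$, and $f_z(g_u)=(z\|u)$. Passing to the limit along the upper half gives $f_z(\gamma)=d_z\delta_z>0$. This is a contradiction.
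\end{proof}

\subsection{Two infinite edges}

\begin{lemma}\label{lem:two}
Let $E$ be an infinite edge that sees $\X$. Suppose that for every $N$ there are a variable $y$ and an infinite edge $E'$ such that
\begin{itemize}
\item $p_E\ge N$ on all clusters containing $y$;
\item $E'$ is an edge of a cluster containing $y$, and $y\notin E'$;
\item $E'$ sees $\X^\vee$, if this point exists.
\end{itemize}
Then the $\X$-foliation is not semi-compact.
\end{lemma}

\begin{proof}
Take $N$ large. Twisting along $E'$ produces clusters containing $y$ on which $p_{E'}$ is arbitrarily negative, while $p_E\ge N$. By Lemma~\ref{lem:simple}, the open cell of such a cluster meets a simple leaf. By Corollary~\ref{cor:trap}, this leaf neither ends at $\X$ nor starts at $\X^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(3)]
Let $x\in\xx$ lie in a component $K$ of infinite mutation type. By Lemma~\ref{lem:wild}, there is a wild edge $E$ of $K$ that sees $x$, and also sees $x^\vee$ if $\X^\vee$ exists. The component has at least three vertices, so some third vertex $k$ is adjacent to $E$. By Lemma~\ref{lem:rank2}, for $m\gg0$ the edge $E'=\{u_{m+1},k\}$ of $\sd_m$ is infinite, and it sees $x^\vee$ if $\X^\vee$ exists. Apply Lemma~\ref{lem:two} with $y=u_m$.
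\end{proof}

\begin{proposition}\label{prop:star}
Suppose the $\X$-foliation is semi-compact for a generic $\X$. Let $E$ be any infinite edge.
\begin{enumerate}
\item Case (iii) of Lemma~\ref{lem:rank2}(1) does not occur.
\item There is an automorphism $T$ that fixes $\sd\smallsetminus E$ pointwise and sends $u_m$ to $u_{m+2}$. It satisfies $p_E(T\vv)=p_E(\vv)+2$.
\item The edge $E$ sees no variable with infinite link.
\end{enumerate}
\end{proposition}

\begin{proof}
Every infinite edge sees $\X$, and also $\X^\vee$ if it exists. If case (iii) held for some $k$, then Lemma~\ref{lem:two} would apply with $y=u_m$ and $E'=\{u_{m+1},k\}$. This proves (1).

By (1), the only arrow leaving $i$ is $i\to j$, and the only arrow entering $j$ is $i\to j$. So mutation at $i$ or $j$ changes no edge inside $\sd\smallsetminus E$. The same holds in every $\sd_m$. Together with cases (i) and (ii), this shows that $\sd_m$ and $\sd_{m+2}$ have the same diagram. They also have the same skew-symmetrizer, and hence the same exchange matrix. This gives $T$. The formula for $p_E$ follows from (P4).

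Suppose $E$ sees a variable $y$ with infinite link. Then $p_E$ is bounded on the clusters containing $y$. So it tends to $+\infty$ uniformly on the clusters containing $T^my$, as $m\to+\infty$. Each $T^my$ has infinite link, so some cluster containing it has an infinite edge avoiding it. This contradicts Lemma~\ref{lem:two}.
\end{proof}

\subsection{Recognizing affine type}

\begin{lemma}\label{lem:tail}
Let $C$ be a connected diagram of finite type, with a vertex $k$. Mutations at vertices other than $k$ transform $C$ into a diagram of one of the following kinds:
\begin{enumerate}
\item[(I)] a path of simple edges with endpoint $k$, possibly just the vertex $k$;
\item[(II)] a diagram in which $k$ has two non-adjacent neighbours, or lies on an edge of weight at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|C|$. The column $(b_{ak})_{a\ne k}$ mutates by \eqref{eq:phi}, and the $g$-fan of $C\smallsetminus k$ is complete. So mutations away from $k$ make this column nonnegative. Then $k$ is a sink. Triangles in $C$ are oriented, so the neighbours of $k$ are pairwise non-adjacent. We are done unless $k$ has a single neighbour $l$, joined to it by a simple edge.

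In that case, apply the induction hypothesis to $(C\smallsetminus k,l)$. The mutations involved do not affect the edges at $k$. If the result is of kind (I), then so is $C$.

Otherwise consider the one or two neighbours of $l$ that witness (II). Mutating at them if necessary, we arrange that each is joined to $k$ by a directed path through $l$. Mutation at $l$ then makes them neighbours of $k$, with the same weights, and creates no edge between them. So we obtain kind (II).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(2)]
Assume $\seeds$ is of infinite type. Choose an infinite edge $E=\{i,j\}$, with $i\to j$, in a component $K$ of a cluster $\sd$. The edge $E$ sees $j$. By Proposition~\ref{prop:star}(3), deleting $j$ leaves a diagram of finite type. In particular, all components other than $K$ are of finite type.

If $K=E$, we are done. Otherwise Proposition~\ref{prop:star}(1) shows that $E$ has weight $4$. It also shows that each neighbour $k$ of $E$ lies on a path $j\to k\to i$ whose two edges have equal weight.

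\smallskip\noindent\emph{Step 1: each component $C$ of $K\smallsetminus E$ contains exactly one neighbour $k$ of $E$.}
It contains at least one, since $K$ is connected. If it contained two, take a shortest path in $C$ between distinct neighbours of $E$. Together with $i$, this path forms a chordless cycle in which $i$ is a sink. That is impossible in $K\smallsetminus j$.

It follows that mutations in $C\smallsetminus k$ change neither the edges at $i$ and $j$ nor the other components. So we may assume that each $(C,k)$ is of kind (I) or (II).

\smallskip\noindent\emph{Step 2: kind (II) does not occur.}
Full subtrees of $K\smallsetminus j$ are Dynkin diagrams. So in kind (II) the edges $j\to k\to i$ are simple, and one of the following holds:
\begin{enumerate}
\item[($\alpha$)] $k$ is joined to some $l\in C$ by an edge of weight $2$;
\item[($\beta$)] $k$ is joined by simple edges to two non-adjacent vertices $l,l'\in C$.
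\end{enumerate}
We only track the subdiagram on $i,j,k,l$, together with $l'$ in case ($\beta$). Mutating at $l$ or $l'$ if necessary, we may assume that $k\to l$ and $k\to l'$.

In $\mu_k\sd$, the edges $i\to j$, $i\to k$ and $k\to j$ are simple. There is a path $j\to l\to k$, whose edges have weight $2$ in case ($\alpha$) and weight $1$ in case ($\beta$). In case ($\beta$) there is also a path $j\to l'\to k$.

Now mutate at $l$, and let $y$ be the new variable. In case ($\alpha$), the edge $k\to j$ becomes $j\to k$, so $i,j,k$ form a non-oriented triangle. In case ($\beta$), the edge $k\to j$ disappears, so
\[
i\to j\to l'\to k\leftarrow i
\]
is a non-oriented chordless cycle. In both cases $y$ has infinite link.

In $\mu_l\mu_k\sd$ we have $k\to l$, and $i$ is not adjacent to $l$. By \eqref{eq:phi}, the vector $g^{\mu_k\sd}_y$ has positive $k$-coordinate and zero $i$-coordinate. Since $i\to k$ in $\mu_k\sd$, a second application of \eqref{eq:phi} shows that $g^\sd_y$ has positive $i$-coordinate. So $E$ sees $y$, which contradicts Proposition~\ref{prop:star}(3).

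\smallskip\noindent\emph{Step 3: $K$ is of affine type.}
The diagram $K$ now consists of $E$ and several tails. The $t$-th tail is a path of $n_t-1$ vertices with simple edges. One of its ends forms an oriented triangle with $E$, through two edges of some weight $w_t$. The orientations inside the tails can be changed freely by sink and source mutations. This is the diagram of the weighted quiver $T_{\mathbf n,\mathbf w}$ of \cite{GK}.

The tree $K\smallsetminus j$ is a Dynkin diagram, so its symmetrized Cartan matrix is positive definite. The inverse Cartan matrix of type $A_{n_t-1}$ has corner entry $1-1/n_t$. Taking the Schur complement at $i$ therefore gives
\[
\chi=2-\sum_t w_t\Big(1-\frac1{n_t}\Big)>0 .
\]
By \cite[Thm.~1.1]{GK}, a quiver $T_{\mathbf n,\mathbf w}$ with $\chi>0$ is of affine type. Affine type depends only on the diagram, so $K$ is of affine type.
\end{proof}

\begin{corollary}\label{cor:affine}
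Let $\seeds$ be connected of affine type. Then the $\X$-foliation is compact if and only if every variable in $\supp\X$ has infinite link.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:C}(1), Proposition~\ref{prop:star} applies to $\seeds$. So no infinite edge sees a variable with infinite link.

Conversely, suppose an infinite edge $E$ does not see $x$. By Lemma~\ref{lem:rank2}(2), the automorphism $T$ fixes $x$. It therefore permutes the clusters containing $x$, and it shifts their positions by $2$. So there are infinitely many of them. The claim now follows from Theorem~\ref{thm:B}.
\end{proof}

For a Euclidean quiver, the variables with infinite link correspond to the rigid indecomposables in the tubes. Corollary~\ref{cor:affine} thus extends the compactness criterion of \cite[Conj.~1.8]{QT1} from vertices to all points, and to all skew-symmetrizable affine types.

\end{document}
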